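# A short proof of the adequacy theorems for fragments of the calculus of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Gyssens, Leinders, Van den Bussche, Van Gucht and Vansummeren characterized degree-bounded indistinguishability in fragments of Tarski's calculus of relations by simulations and bisimulations. We give a short, self-contained proof. A two-line lemma on finite families of sets handles both directions of both theorems, on finite and infinite structures. No characteristic expressions have to be constructed.

## 1. Introduction

**Known results.** The main results of [1] are two Adequacy Theorems; we use the numbering of the arXiv version.

- Theorem 12: in a fragment with difference or complement, indistinguishability at degree $k$ coincides with $k$-round bisimilarity.
- Theorem 24: in every other fragment, one-sided indistinguishability at degree $k$ coincides with $k$-round similarity.

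The proof in [1] is the only proof of the full result that I know of. For each theorem it proves an invariance lemma, constructs the maximal (bi)simulation, shows that it preserves paths, and builds characteristic expressions. This last step (Lemmas 19 and 30) uses eighteen expression schemes over an enlarged vocabulary. Six of them range over all subsets of the node set. The resulting infinitary expressions are then reduced to finite ones.

General frameworks for such characterizations exist [2, 3, 4, 5], but I know of no derivation of these two theorems from them. The recent Ehrenfeucht–Fraïssé theorem of Härtter and Otto [5], for instance, concerns logics closed under negation.

**What is new.** We show that each clause in the definition of simulation, evaluated on the indistinguishability preorder, is *equivalent* to preservation of the corresponding operation. All these equivalences are instances of one elementary lemma (Lemma 2). Both theorems then follow by monotonicity. This removes all eighteen schemes, the enlarged vocabulary, the infinitary expressions, path preservation and the separate invariance lemmas. The complete proof is Section 3, and it cites no other result.

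Section 4 recovers the characteristic expressions, the Hennessy–Milner theorem and the polynomial-time test of [1]. Section 5 explains two conventions on how fragments are listed. Without them the theorems are false for certain fragments, which we determine exactly.

**Credit.** The ingredients are classical. Treating pairs of nodes as states comes from arrow logic [6]. Showing that logical equivalence is itself a bisimulation is the method of Hennessy and Milner [7]. It was adapted to logics without negation by Kurtonina and de Rijke [8], and to substructural connectives by Restall [9]. Reading simulation clauses off truth conditions is the theme of [3]. Reducing adequacy to a one-step identity is the approach of [4].

## 2. The theorem

### Expressions

Fix a finite set $\Lambda$ of relation names. A *structure* $G$ has a possibly infinite set of nodes, drawn from a fixed infinite universe, and a binary relation on its nodes for each $R\in\Lambda$. An *arrow* (a "marked structure" in [1]) is a triple $(G,a,b)$ with $a,b$ nodes of $G$. We write it $ab$ when $G$ is understood. Let $X$ be the set of all arrows of all structures.

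Each expression defines a subset of $X$. A name $R$ defines the arrows that are $R$-edges. The constants are $0=\emptyset$, $1=X$, $1'=\{ab:a=b\}$ and $0'=\{ab:a\ne b\}$. The operations $\cup,\cap,-,{}^c$ are the set operations, and $ab\in A^{-1}$ iff $ba\in A$. We call the remaining operations *quantifiers*:

$$
\begin{aligned}
ab\in A\circ B &\iff \text{some } c \text{ has } ac\in A \text{ and } cb\in B,\\
ab\in B/A &\iff \text{no } c \text{ has } bc\in A \text{ and } ac\notin B,\\
ab\in A\backslash B &\iff \text{no } c \text{ has } ca\in A \text{ and } cb\notin B,\\
ab\in \pi_1A &\iff a=b \text{ and some } c \text{ has } ac\in A,\\
ab\in \bar\pi_1A &\iff a=b \text{ and no } c \text{ has } ac\in A.
\end{aligned}
$$

For $\pi_2$ and $\bar\pi_2$, replace $ac$ by $ca$. The operations $/$ and $\backslash$ are the *residuals*, the $\pi_j$ are the *projections*, and the $\bar\pi_j$ are the *coprojections*. The *degree* of an expression is its nesting depth of quantifiers.

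A *fragment* is given by a set $\mathcal F\subseteq\{0',1,{}^{-1},{}^c,\pi,\bar\pi,-,/,\backslash\}$. Its expressions use the relation names, $0,1',\cup,\cap,\circ$, and the symbols in $\mathcal F$. Its *atoms* are $1'$ and the names $R$, together with $0'$ if $0'\in\mathcal F$, and the $R^{-1}$ if $\mathcal F$ contains converse. Call $\mathcal F$ *Boolean* if it contains difference or complement.

We adopt two conventions.

- **(C1)** A fragment with converse and one residual also lists the other.
- **(C2)** A Boolean fragment with $\bar\pi$ also lists $\pi$.

Neither changes what is definable at any degree, since converse interchanges the residuals and $\pi_jA=1'-\bar\pi_jA$.

Fix $\mathcal F$. Let $L_k$ be the family of subsets of $X$ defined by its expressions of degree at most $k$. Write $x\le_k y$ if every member of $L_k$ containing $x$ contains $y$. Write $x\equiv_k y$ if $x\le_k y$ and $y\le_k x$. These relations are one-sided and two-sided indistinguishability.

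The sets $\mathrm{paths}^{\mathcal F}_k$ of [1, Definition 4] are

$$
P_0=\begin{cases}X&\text{if $\mathcal F$ contains $1$, $0'$ or ${}^c$},\\ \text{the union of the atoms}&\text{otherwise,}\end{cases}
$$

$$
P_{k+1}=\begin{cases}X&\text{if $\mathcal F$ contains a residual},\\ P_k\circ P_k&\text{otherwise.}\end{cases}
$$

Thus $P_k$ is either $X$ or the set of arrows whose ends are joined by a path of length at most $2^k$. The path is undirected if $\mathcal F$ contains converse.

### Simulations

Let $Z,W$ be binary relations on $X$. Let $x=(G,a,b)$ and $y=(G',a',b')$, and let $c$ and $c'$ range over the nodes of $G$ and $G'$ respectively. The pair $(x,y)$ belongs to $\mathrm{Forth}_i(Z,W)$ if it satisfies the clause below for each quantifier of the fragment.

- $(\circ)$ For every $c$ with $ac,cb\in P_i$ there is $c'$ with $ac\mathrel Z a'c'$ and $cb\mathrel Z c'b'$.
- $(/)$ For every $c'$ with $b'c'\in P_i$ there is $c$ with $bc\mathrel W b'c'$ and either $ac\notin P_i$ or $ac\mathrel Z a'c'$.
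- $(\backslash)$ For every $c'$ with $c'a'\in P_i$ there is $c$ with $ca\mathrel W c'a'$ and either $cb\notin P_i$ or $cb\mathrel Z c'b'$.
- $(\pi_1)$ If $a=b$, then $a'=b'$ and for every $c$ with $ac\in P_i$ there is $c'$ with $ac\mathrel Z a'c'$.
- $(\bar\pi_1)$ If $a=b$, then $a'=b'$ and for every $c'$ with $a'c'\in P_i$ there is $c$ with $ac\mathrel W a'c'$.
- $(\pi_2)$, $(\bar\pi_2)$ The same, with $ca$ and $c'a'$ in place of $ac$ and $a'c'$.

The back conditions interchange the two structures. Writing $\mathsf T$ for transposition,

$$\mathrm{Back}_i(Z,W)=\mathrm{Forth}_i(W^{\mathsf T},Z^{\mathsf T})^{\mathsf T}.$$

These are the properties "at degree $i+1$" of [1]. Both $\mathrm{Forth}_i$ and $\mathrm{Back}_i$ are monotone in $Z$ and $W$.

A *$k$-simulation* from $G$ to $G'$ consists of relations $Z_0\supseteq\dots\supseteq Z_k$ and $W_0\supseteq\dots\supseteq W_k$ from arrows of $G$ to arrows of $G'$, subject to two conditions.

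1. *Atom condition.* If $x\mathrel{Z_0}y$, every atom containing $x$ contains $y$. If $x\mathrel{W_0}y$, every atom containing $y$ contains $x$.
2. For $i<k$, we have $Z_{i+1}\subseteq\mathrm{Forth}_i(Z_i,W_i)$ and $W_{i+1}\subseteq\mathrm{Back}_i(Z_i,W_i)$.

It is a *$k$-bisimulation* if $Z_i=W_i$ for all $i$.

These are Definitions 21 and 11 of [1]. Definition 11 omits the coprojection clauses, which makes no difference under (C2). Indeed, in a bisimulation the atom condition gives $a=b\Leftrightarrow a'=b'$, so the forth and back clauses for $\bar\pi_j$ are the back and forth clauses for $\pi_j$.

**Theorem 1** ([1, Theorems 24 and 12]). *Let $x,y$ be arrows of arbitrary structures $G,G'$, and let $k\ge0$.*

*(a) If $\mathcal F$ is not Boolean, then $x\le_k y$ iff some $k$-simulation from $G$ to $G'$ has $x\mathrel{Z_k}y$.*

*(b) If $\mathcal F$ is Boolean, then $x\equiv_k y$ iff some $k$-bisimulation from $G$ to $G'$ has $x\mathrel{Z_k}y$.*

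## 3. The proof

**Lemma 2.** *Let $\mathcal B$ be a finite family of sets closed under binary intersection. For $s\in\bigcup\mathcal B$, let $[s]$ be the intersection of the members containing $s$. For any sets $S$ and $T$, the following are equivalent:*

- *every member of $\mathcal B$ that meets $S$ meets $T$;*
- *$[s]$ meets $T$ for every $s\in S\cap\bigcup\mathcal B$.*

*Proof.* Each such $[s]$ is a member of $\mathcal B$ that meets $S$. Conversely, a member that meets $S$ at a point $s$ contains $[s]$. ∎

Below, "generated" means generated under $\cup$ and $\cap$, and also under $-$ if $\mathcal F$ is Boolean. Let $N_k$ be the family of sets obtained by applying one quantifier of the fragment to members of $L_k$.

**Lemma 3.** *The family $L_0$ is generated by $\emptyset$, $P_0$ and the atoms, and $L_{k+1}$ is generated by $L_k\cup N_k$. Each $L_k$ is finite, and its largest member is $P_k$.*

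*Proof.* If complement is present, then $X=0^c$ and $A-B=A\cap B^c$ are available at no cost in degree, and we replace each $A^c$ by $X-A$. Converse is an involution, commutes with the set operations, fixes constants and (co)projections, and satisfies

$$(A\circ B)^{-1}=B^{-1}\circ A^{-1},\qquad (B/A)^{-1}=A^{-1}\backslash B^{-1},\qquad (A\backslash B)^{-1}=B^{-1}/A^{-1}.$$

So by (C1) it can be pushed down to the relation names, within the fragment and without changing the degree. This gives the generators. Finiteness follows by induction, since finitely many sets have finitely many Boolean combinations.

The set $P_0$ contains all generators of $L_0$. Suppose $P_k$ is the largest member of $L_k$. If there is a residual, then $P_{k+1}=X=0/0=0\backslash0$ lies in $L_{k+1}$. Otherwise $P_{k+1}=P_k\circ P_k$ lies in $L_{k+1}$. It contains the compositions in $N_k$ by monotonicity, and the other generators because $1'\subseteq P_k\subseteq P_k\circ P_k$. ∎

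**Lemma 4.** *Every member of $N_k$ containing $x$ contains $y$ if and only if $(x,y)\in\mathrm{Forth}_k(\le_k,\ge_k)$.*

*Proof.* Drop the index $k$, and write $x=ab$ and $y=a'b'$. Put ${\uparrow}u=\{w:u\le w\}$ and ${\downarrow}v=\{w:w\le v\}$.

Let $A,B$ range over $L$. Since $L$ is finite and closed under $\cap$ and $\cup$, Lemma 2 applies to each of the three families below. The second column holds because $L$ has largest member $P$ and contains $\emptyset$. The third is the definition of $\le$.

| Members of the family | Union of the family | $[s]$, for $s=u$ or $s=(u,v)$ |
|---|---|---|
| $A$ | $P$ | ${\uparrow}u$ |
| $A\times B$ | $P\times P$ | ${\uparrow}u\times{\uparrow}v$ |
| $A\times B^c$ | $P\times X$ | ${\uparrow}u\times{\downarrow}v$ |

Say that a quantifier is *preserved* if each of its values on $L$ that contains $x$ also contains $y$. We show that each quantifier is preserved exactly when its clause holds.

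*Composition.* Let $S_x$ be the set of pairs $(ac,cb)$, and define $S_y$ likewise. Then $x\in A\circ B$ iff $A\times B$ meets $S_x$. By Lemma 2, composition is preserved iff for every $c$ with $ac,cb\in P$ there is $c'$ with $ac\le a'c'$ and $cb\le c'b'$. This is $(\circ)$.

*Residuals.* Let $S_x$ be the set of pairs $(bc,ac)$. Then $x\notin B/A$ iff $A\times B^c$ meets $S_x$. So $/$ is preserved iff every $A\times B^c$ that meets $S_y$ meets $S_x$. By Lemma 2, this holds iff for every $c'$ with $b'c'\in P$ there is $c$ with $bc\ge b'c'$ and $ac\le a'c'$. This is $(/)$, because an arrow $ac\notin P$ lies in no member of $L$ and so satisfies $ac\le a'c'$ anyway. For $\backslash$, use the pairs $(ca,cb)$.

*Projections and coprojections.* If $a\ne b$, preservation and the clauses hold vacuously. If $a=b$ and $a'\ne b'$, both fail, since $\pi_j1'=\bar\pi_j0=1'$. Now let $a=b$ and $a'=b'$. Let $S_x$ be the set of arrows $ac$ if $j=1$, or $ca$ if $j=2$. Then

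$$x\in\pi_jA\iff A\text{ meets }S_x\iff x\notin\bar\pi_jA,$$

and likewise for $y$. Lemma 2 with $(S,T)=(S_x,S_y)$ gives $(\pi_j)$, and with $(S,T)=(S_y,S_x)$ it gives $(\bar\pi_j)$. ∎

**Proof of Theorem 1.** (a) The property "$x\in A\Rightarrow y\in A$" passes to unions and intersections, so it need only be checked on generators. Since $P_0$ is $X$ or a union of atoms, $x\le_0y$ holds iff every atom containing $x$ contains $y$. Lemmas 3 and 4 give the first equation below, and the second is its transpose:

$$
{\le_{i+1}}={\le_i}\cap\mathrm{Forth}_i(\le_i,\ge_i),\qquad
{\ge_{i+1}}={\ge_i}\cap\mathrm{Back}_i(\le_i,\ge_i).\tag{1}
$$

Hence the relations $\le_i$ and $\ge_i$, taken from arrows of $G$ to arrows of $G'$, form a $k$-simulation. Conversely, every $k$-simulation has $Z_i\subseteq{\le_i}$ and $W_i\subseteq{\ge_i}$. For $i=0$ this is the atom condition, and it passes from $i$ to $i+1$ by (1) and monotonicity.

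(b) The property "$x\in A\Leftrightarrow y\in A$" passes to differences as well. So $\equiv_0$ is agreement on atoms, and Lemmas 3 and 4 give

$${\equiv_{i+1}}={\equiv_i}\cap\mathrm{Forth}_i(\le_i,\ge_i)\cap\mathrm{Back}_i(\le_i,\ge_i).$$

In a Boolean fragment,

$$u\in P_i\ \text{ and }\ u\le_i w\quad\Longrightarrow\quad u\equiv_i w.\tag{2}$$

Indeed, if $A\in L_i$ omits $u$, then $P_i-A\in L_i$ contains $u$, hence $w$, so $A$ omits $w$. The clauses test $u\mathrel Z w$ only when $u\in P_i$, and $u\mathrel W w$ only when $w\in P_i$. So by (2),

$${\equiv_{i+1}}={\equiv_i}\cap\mathrm{Forth}_i(\equiv_i,\equiv_i)\cap\mathrm{Back}_i(\equiv_i,\equiv_i).\tag{3}$$

Hence the relations $\equiv_i$ form a $k$-bisimulation from $G$ to $G'$. By (3), monotonicity and induction on $i$, every $k$-bisimulation has $Z_i\subseteq{\equiv_i}$. ∎

## 4. Consequences

In this section, for Boolean $\mathcal F$, read "bisimulation" for "simulation" and $\equiv$ for $\le$ and $\ge$.

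**Corollary 5** (characteristic expressions; [1, Lemmas 19 and 30]). *For each arrow $x$, the set of $y\in P_k$ such that $x\mathrel{Z_k}y$ in some $k$-simulation belongs to $L_k$.*

*Proof.* If $x\in P_k$, then by Theorem 1, and by (2) in the Boolean case, this set is the least member of $L_k$ containing $x$. If $x\notin P_k$, it is $P_k$ in the non-Boolean case and $\emptyset$ in the Boolean case. ∎

Put $P_\infty=\bigcup_kP_k$. A *simulation* is a pair $(Z,W)$ that satisfies the atom condition and has $Z\subseteq\mathrm{Forth}_\infty(Z,W)$ and $W\subseteq\mathrm{Back}_\infty(Z,W)$.

Section 6.1 of [1] describes $P_\infty$ only as reachability. It has to be $X$ when $1$ is expressible. Otherwise, for $\mathcal F=\{{}^c\}$, the arrows $aa$ of edgeless structures with one and two nodes would be bisimilar, although $(1')^c\circ(1')^c$ separates them.

**Corollary 6** ([1, Section 6]). *If some simulation from $G$ to $G'$ has $x\mathrel Z y$, then $x\le_ky$ for all $k$. For finite $G$ and $G'$ the converse holds, and the condition is decidable in polynomial time.*

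*Proof.* Every clause becomes weaker when $P_\infty$ is replaced by its subset $P_i$. So repeating $(Z,W)$ gives a $k$-simulation for every $k$, and Theorem 1 applies.

Now let $G$ and $G'$ have $n$ arrows in total, and restrict everything to these arrows. By (1) or (3) and the definition of $P_{i+1}$, the triple $(P_i,\le_i,\ge_i)$ determines the next triple by a polynomial-time rule independent of $i$. The first component increases with $i$ and the others decrease. So the sequence is constant after at most $n+2n^2$ steps. At that stage $P_i=P_\infty$ and ${\le_i}=\bigcap_k{\le_k}$, and (1) or (3) says that $(\le_i,\ge_i)$ is a simulation. ∎

## 5. The conventions lose nothing

Both conventions are implicit in [1]. Its Section 2.2 says that a fragment with coprojection includes projection. Its Proposition 2 pushes converse through one residual by using the other.

One can instead read the definitions of [1] literally. Then, apart from $(\circ)$, a clause is imposed only if its symbol is listed in $\mathcal F$, and bisimulations have no coprojection clauses. Our proof covers every fragment for which that reading gives a true theorem.

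**Proposition 7.** *Let $\Lambda\neq\emptyset$. Under the literal reading, Theorem 1 holds for $\mathcal F$ unless one of the following applies, in which case it fails for $k=1$.*

*(i) $\mathcal F$ has converse and exactly one residual, and either $\mathcal F$ is not Boolean or $P_0\ne X$.*

*(ii) $\mathcal F$ is Boolean, $P_0\ne X$, and $\mathcal F$ has $\bar\pi$, at most one residual, and neither $\pi$ nor converse.*

*Proof.* Completing $\mathcal F$ by (C1) and (C2) does not change the atoms, $L_k$ or $P_k$. Lemma 4 treats each quantifier separately. So the proof of Theorem 1 survives omitting some clauses, provided that $L_k$ and the values of the remaining quantifiers still generate $L_{k+1}$.

Suppose neither (i) nor (ii) applies. If (C1) is violated, then $\mathcal F$ is Boolean, has converse, and has $P_0=X$. The missing residual is then generated by compositions:

$$B/A=(B^c\circ A^{-1})^c,\qquad A\backslash B=(A^{-1}\circ B^c)^c.$$

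If (C2) is violated, then $\mathcal F$ has converse, or $P_0=X$, or $\mathcal F$ has both residuals. In these three cases respectively, the projections are generated by

$$
\begin{aligned}
\pi_1A&=1'\cap(A\circ A^{-1})=1'\cap(A\circ X)=1'-(0/A),\\
\pi_2A&=1'\cap(A^{-1}\circ A)=1'\cap(X\circ A)=1'-(A\backslash0).
\end{aligned}
$$

Finally, $\bar\pi_jA=1'-\pi_jA$ in every Boolean fragment. So the theorem holds.

For the failures, let $G$ and $G'$ both have nodes $p,q,r$. Let $G$ have no edges, and let $G'$ have the single $R$-edge $pr$. We choose $x$ and $y$ lying in the same atoms. Take $Z_0,W_0$ as large as the definition permits and $Z_1=\{(x,y)\}$. Take $W_1=Z_1$ in the Boolean case and $W_1=\emptyset$ otherwise.

(i) By left–right symmetry, assume the residual is $/$. Let $x=(G,p,q)$ and $y=(G',p,q)$. The degree-one expression $(0/R)^{-1}$ holds at $ab$ iff $a$ has no outgoing $R$-edge. So it holds at $x$ and not at $y$.

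The (co)projection clauses are vacuous. In $(\circ)$ and $(/)$, answer each node by itself. In the non-Boolean case this works because atoms true in $G$ remain true in $G'$, and each arrow $qc$ lies in the same atoms in both structures. In the Boolean case $P_0\neq X$, so $cq\in P_0$ or $qc\in P_0$ forces $c=q$ in either structure. The arrows $pq$ and $qq$ each lie in the same atoms in both structures, so the forth and back clauses hold.

(ii) By symmetry, assume $/$ is absent. Let $x=(G,p,p)$ and $y=(G',p,p)$. Then $\bar\pi_1R$ holds at $x$ and not at $y$. The only clauses imposed are $(\circ)$ and possibly $(\backslash)$. Both concern only nodes $c$ with $cp\in P_0$. In either structure this forces $c=p$, and answering $p$ satisfies them. ∎

## References

1. G. H. L. Fletcher, M. Gyssens, D. Leinders, J. Van den Bussche, D. Van Gucht, S. Vansummeren. Similarity and bisimilarity notions appropriate for characterizing indistinguishability in fragments of the calculus of relations. *J. Logic Comput.* 25(3):549–580, 2015. arXiv:1210.2688.
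2. G. Olkhovikov. On generalized Van-Benthem-type characterizations. arXiv:1511.05931.
3. G. Aucher. A van Benthem theorem for atomic and molecular logics. *Non-Classical Logics: Theory and Applications*, 2022.
4. H. Beohar, S. Gurke, B. König, K. Messing. Hennessy–Milner theorems via Galois connections. *CSL 2023*. arXiv:2207.05407.
5. J. Härtter, M. Otto. A class of generalised quantifiers for k-variable logics. arXiv:2602.01216, 2026.
6. M. Marx, Y. Venema. *Multi-Dimensional Modal Logic*. Kluwer, 1997.
7. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *J. ACM* 32(1):137–161, 1985.
8. N. Kurtonina, M. de Rijke. Simulating without negation. *J. Logic Comput.* 7(4):501–522, 1997.
9. G. Restall. *An Introduction to Substructural Logics*. Routledge, 2000.
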